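# A short proof of the existence of normalized mountain-pass solutions for the planar Schrödinger–Poisson equation with critical exponential growth

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Alves, Böer and Miyagaki on normalized mountain-pass solutions of the planar Schrödinger–Poisson equation. A dilation removes the mass constraint. We then apply the ordinary mountain-pass principle in a norm adapted to each almost optimal path. The resulting sequence converges after translations, by elementary estimates for the logarithm. No symmetry or monotonicity is assumed.

## 1. Introduction

Given $\mu,c>0$, we look for $u$ and $\lambda\in\mathbb R$ such that

$$-\Delta u+\lambda u+\mu(\ln|\cdot|*u^2)u=f(u)\ \text{ in }\mathbb R^2,\qquad \int u^2=c. \tag{P}$$

Let $F(t)=\int_0^tf$ and $w(x)=\ln(1+|x|)$, and put

$$M(u)=\int u^2,\quad A(u)=\int|\nabla u|^2,\quad G(u)=\int F(u),\quad V(u)=\iint\ln|x-y|\,u^2(x)u^2(y).$$

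Following [S, CW], we work in the Hilbert space

$$X=\Big\{u\in H^1(\mathbb R^2):\ \|u\|^2:=A(u)+M(u)+\int wu^2<\infty\Big\}.$$

Weak solutions are tested against all of $X$. The energy and the constraint are

$$I=\tfrac12A+\tfrac\mu4V-G,\qquad S=\{u\in X: M(u)=c\}.$$

For $u_1,u_2\in S$, let $\Gamma$ be the set of all continuous paths in $S$ from $u_1$ to $u_2$, and let

$$m=\inf_{\gamma\in\Gamma}\max_{t\in[0,1]}I(\gamma(t)).$$

### Known results

Cingolani and Jeanjean [CJ] treated power nonlinearities. Alves, Böer and Miyagaki [ABM] assume:

- $(f_1)$ $f$ is continuous, $f(0)=0$, and $f$ has critical exponential growth with exponent $4\pi$;
- $(f_2)$ $f(t)=o(|t|^\tau)$ as $t\to0$, for some $\tau>3$;
- $(f_3)$ $tf(t)\ge\theta F(t)>0$ for $t\ne0$, for some $\theta>6$;
- $(f_4)$ $F(t)\ge\nu|t|^q$ for all $t$, for some $q>4$.

Their main result [ABM, Theorem 1.1] is that for $c\in(0,1)$, $0<\mu<\mu_0$ and $\nu>\nu_0$, problem (P) has a solution with $I(u)=m>0$. The endpoints are two dilates of one function, with $I(u_2)<0<I(u_1)$. The threshold $\mu_0$ depends on $f$ and $c$, and $\nu_0$ depends on $c$; see [ABM, Lemmas 4.1 and 4.3]. Their Theorem 1.2 is the variant with $\mu$ fixed and $c$ small.

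Sun, Yao and Zhang [SYZ] found two solutions when $(f_3)$ is replaced by a monotonicity condition, again with a threshold for $\nu$ that depends on $c$. Chen, Rădulescu and Tang [CRT] obtained multiple solutions for a specific exponential nonlinearity.

### What is proved here

In place of $(f_1)$–$(f_3)$ we need only:

- **(H1)** $f$ is continuous and $f(t)^2\le C_f(e^{10\pi t^2}-1)$ for all $t$;
- **(H2)** $tf(t)\ge\theta F(t)\ge0$ for all $t$, for some $\theta>4$.

Conditions $(f_1)$ and $(f_2)$ imply (H1). Here, as in [ABM, (1.5)–(1.6)], the growth bound applies to both signs of $t$. Put

$$a=\frac{\theta-4}{8(\theta-2)}\in\Big(0,\frac18\Big).$$

**Theorem 1.** *Assume (H1) and (H2), and fix $q>4$ and $\bar c>0$. There are $N=N(\theta,q)>0$ and $\delta=\delta(C_f,\theta,\bar c)>0$ with the following property. Suppose that $0<c\le\bar c$, that $0<\mu c\le\delta$, and that $(f_4)$ holds with $\nu\ge N/c$. Then there are $u_1,u_2\in S$, mass-preserving dilates of one function, with*

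$$I(u_2)<0<I(u_1)<m,$$

*and (P) has a weak solution $u\in S$ with $I(u)=m$.*

Take $\bar c=1$ and $\nu_0=N/c$. Then $\mu_0=\delta$ gives [ABM, Theorem 1.1], and $c_0=\min\{1,\delta/\mu\}$ gives [ABM, Theorem 1.2]. We do not treat the multiplicity results of [ABM].

The particular endpoints do not matter, because of the next theorem. In it, $C_0$ is an absolute constant defined in Section 2.

**Theorem 2.** *Assume (H1), (H2) and $C_0\,\mu c(1+c)\le a$. If $u_1,u_2\in S$ satisfy $\max\{I(u_1),I(u_2)\}<m\le a$, then (P) has a weak solution $u\in S$ with $I(u)=m$.*

This covers all the levels $m\le(1-c)(\theta-6)/(8\theta)$ used in [ABM].

### What is new

The contribution is the proof, which rests on two observations.

1. In the plane, dilating the variable normalizes the mass without changing $A$. This turns (P) into an unconstrained problem for a functional $J$. The Pohozaev functional becomes $J'(u)u$, so the usual Ambrosetti–Rabinowitz computation gives the a priori bounds.
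2. The constants in the quantitative mountain-pass principle do not depend on the norm. Choosing a new norm for each path gives, in one step, a Cerami sequence whose mass tends to $c$.

The proof in [ABM] uses sixteen lemmas and five corollaries, together with Jeanjean's constrained minimax construction [J]. We need no minimax theory on manifolds, no Pohozaev manifold, and no concentration-compactness. We also avoid the Hardy–Littlewood–Sobolev inequality and the compactness lemmas of [CW, CJ].

The argument also closes a gap. Lemma 3.4 in the arXiv version of [ABM] asserts that a sequence in $S$ with $A\le 1-c$ and bounded energy has a subsequence bounded in $X$. Translates $u(\cdot-y_n)$ of one function, with $|y_n|\to\infty$, contradict this. One must translate the sequence back and check that the derivative still tends to zero, although the norm is not translation invariant. Observation 2 makes this possible.

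Several ingredients are borrowed. Using scaling to bound a minimax sequence is Jeanjean's idea [J]. Translating Cerami sequences in $X$ comes from [CW, DW]. Splitting the potential into $M(u)w$ and a remainder is due to Masaki [Ma].

## 2. Preliminaries

Besides the Sobolev and Rellich theorems, we quote two results.

**Trudinger–Moser inequality** [C, AT]. *If $u\in H^1(\mathbb R^2)$ and $\alpha>0$, then $e^{\alpha u^2}-1\in L^1$. If moreover $\alpha<4\pi$ and $A(u)\le1$, then $\int(e^{\alpha u^2}-1)\le C_\alpha M(u)$.*

**Mountain-pass principle** [W, Theorem 2.8]. *Let $E$ be a Banach space and $\Psi\in C^1(E,\mathbb R)$. Let $b=\inf_\gamma\max\Psi\circ\gamma$, taken over all paths in $E$ from $u_1$ to $u_2$. Let $\varepsilon>0$ satisfy $\max_i\Psi(u_i)<b-2\varepsilon^2$, and let $\gamma$ be such a path with $\max\Psi\circ\gamma\le b+\varepsilon^2$. Then some $v\in E$ satisfies*

$$|\Psi(v)-b|\le2\varepsilon^2,\qquad \operatorname{dist}(v,\gamma([0,1]))\le2\varepsilon,\qquad\|\Psi'(v)\|_{E'}\le8\varepsilon.$$

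**The space.** Since $w\to\infty$, Rellich's theorem shows that $X$ embeds compactly in $L^2$. From $w(x\pm y)\le w(x)+w(y)$ we get

$$\|u(\cdot-y)\|^2\le(1+w(y))\|u\|^2. \tag{1}$$

From $w(rx)\le\max\{1,r\}w(x)$ we get $\|u(\cdot/r)\|^2\le\max\{1,r^3\}\|u\|^2$. As $C_c^\infty$ is dense in $X$, the map $(r,u)\mapsto u(\cdot/r)$ is continuous from $(0,\infty)\times X$ to $X$.

**The logarithm.** Write $\ln|x|=w(x)-k(x)$, where $k(x)=\ln(1+1/|x|)$ belongs to $L^3(\mathbb R^2)$. By Hölder and Sobolev, there is an absolute constant $C_0$ with

$$\big\|k*|uv|\big\|_\infty\le\|k\|_3\|u\|_3\|v\|_3\le C_0\|u\|_{H^1}\|v\|_{H^1}.$$

Since $\big|\ln|x-y|-w(x)\big|\le w(y)+k(x-y)$, it follows that

$$\Big\|\ln|\cdot|*(uv)-w\int uv\Big\|_\infty\le(1+C_0)\|u\|\|v\|. \tag{2}$$

Thus $V$ is the diagonal of a bounded 4-linear form on $X$. It is therefore smooth, with $V'(u)\varphi=4\int(\ln|\cdot|*u^2)u\varphi$.

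Put $V_1(u)=\iint w(x-y)u^2(x)u^2(y)\ge0$. The bound for $k$ gives

$$V(u)\ge V_1(u)-C_0M(u)\big(A(u)+M(u)\big). \tag{3}$$

Finally, for every $u\in X\setminus\{0\}$ there is $y\in\mathbb R^2$ with

$$\int w(x-y)u^2(x)\,dx\le \frac{V_1(u)}{M(u)}. \tag{4}$$

Indeed, the right side is the average of the left side with respect to the probability measure $u^2(y)\,dy/M(u)$.

**The nonlinearity.** Apply Trudinger–Moser to $\sqrt3\,u$ with $\alpha=10\pi/3$, and use $0\le F(t)\le tf(t)$. This gives $K=K(C_f)$ such that

$$\|f(u)\|_2\le K\|u\|_2\quad\text{and}\quad0\le G(u)\le KM(u)\qquad\text{whenever }A(u)\le\tfrac13. \tag{5}$$

The map $u\mapsto f(u)$ is continuous from $H^1$ to $L^2$, by a standard argument. If $v_n\to v$ in $H^1$, pass to a subsequence with $\sum\|v_n-v\|_{H^1}<\infty$. It is dominated by $h=|v|+\sum|v_n-v|\in H^1$. Then $f(v_n)^2\le C_f(e^{10\pi h^2}-1)\in L^1$, and dominated convergence applies. Hence $G\in C^1(H^1)$, with $G'(u)\varphi=\int f(u)\varphi$.

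## 3. Removing the constraint

For $u\in X\setminus\{0\}$ put

$$\sigma=\sigma(u)=\frac c{M(u)},\qquad (Pu)(x)=u(x/\sqrt\sigma).$$

Then $P$ is a continuous retraction of $X\setminus\{0\}$ onto $S$. A change of variables gives

$$J(u):=I(Pu)=\frac12A(u)+\frac\mu4\sigma^2V(u)+\frac{\mu c^2}8\ln\sigma-\sigma G(u). \tag{6}$$

By this formula, $J$ is translation invariant and of class $C^1$ on $X\setminus\{0\}$. Its derivative is

$$J'(u)\varphi=\int\nabla u\cdot\nabla\varphi+\int\Big[\lambda(u)u+\mu\sigma^2(\ln|\cdot|*u^2)u-\sigma f(u)\Big]\varphi, \tag{7}$$

where $\lambda(u)=\big(2\sigma G(u)-\mu\sigma^2V(u)-\mu c^2/4\big)/M(u)$. So **a critical point of $J$ that lies in $S$ solves (P)**. Taking $\varphi=u$ gives

$$J'(u)u=A(u)-\frac{\mu c^2}4-\sigma\int\big(uf(u)-2F(u)\big). \tag{8}$$

**Lemma 3.** *If $\max\{I(u_1),I(u_2)\}<m$, there are $v_n\in X\setminus\{0\}$ and $\varepsilon_n\to0$ such that*

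$$M(v_n)\to c,\qquad J(v_n)\to m,\qquad|J'(v_n)\varphi|\le\varepsilon_n\Big(\|\varphi\|_2+\frac{\|\varphi\|}{\|v_n\|}\Big)\quad\text{for all }\varphi\in X. \tag{9}$$

*Proof.* Take a smooth $\chi:\mathbb R\to[0,1]$ that vanishes near $0$ and equals $1$ near $c$. Put $\Psi(u)=\chi(M(u))(J(u)-m)$ and $\Psi(0)=0$. Then $\Psi\in C^1(X)$, and $\Psi=I-m$ on $S$. In particular $\Psi(u_i)<0$.

The mountain-pass level of $\Psi$ between $u_1$ and $u_2$ is $0$. The paths in $\Gamma$ show that it is at most $0$. If $\Psi<0$ along some path $\gamma$ in $X$, then $\gamma$ avoids $0$ and $I<m$ along $P\circ\gamma\in\Gamma$, which is impossible.

Choose $\gamma_n\in\Gamma$ with $\max I\circ\gamma_n\le m+n^{-2}$, and let $R_n=\max_t\|\gamma_n(t)\|$. For large $n$, apply the mountain-pass principle to $\Psi$ and $\gamma_n$ with $\varepsilon=1/n$, giving $X$ the equivalent norm

$$|\varphi|_n=\|\varphi\|_2+\|\varphi\|/R_n.$$

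We obtain $v_n\in X$ and $t_n\in[0,1]$ with

$$|\Psi(v_n)|\le 2/n^2,\qquad|v_n-\gamma_n(t_n)|_n\le2/n,\qquad|\Psi'(v_n)\varphi|\le(8/n)|\varphi|_n.$$

The middle inequality gives $M(v_n)\to c$ and $\|v_n\|\le2R_n$. So $\Psi=J-m$ near $v_n$ for large $n$, and (9) holds with $\varepsilon_n=16/n$. ∎

## 4. Compactness and the proof of Theorem 2

**Lemma 4.** *Suppose that $C_0\,\mu c(1+c)\le a$ and that (9) holds for some real number $m\le a$. Then, after translations, a subsequence of $(v_n)$ converges in $X$ to some $v\in S$ with $J'(v)=0$ and $I(v)=m$.*

*Proof.* Write $\sigma_n=\sigma(v_n)$, so that $\sigma_n\to1$. Constants $C$ do not depend on $n$.

*Step 1: bounds.* We have $\frac12-\frac1{\theta-2}=4a$. By (3) and the assumption on $\mu$, for every $u\neq0$,

$$\mu\sigma^2\big(V_1(u)-V(u)\big)\le C_0\,\mu c\,(\sigma A(u)+c)\le a\max\{\sigma A(u),1\}.$$

Hence (6), (8) and (H2) give

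$$J(u)-\frac{J'(u)u}{\theta-2}\ge4aA(u)-\frac a4\max\{\sigma A(u),1\}+\frac\mu4\sigma^2V_1(u)+\frac{\mu c^2}8\ln\sigma. \tag{10}$$

By (9), $J'(v_n)v_n\to0$. So at $u=v_n$ the left side is at most $a+o(1)$. This first forces $\sigma_nA(v_n)<1$ for large $n$, and then gives

$$\limsup A(v_n)\le\tfrac5{16}<\tfrac13,\qquad V_1(v_n)\le C.$$

*Step 2: translation.* By (4), there are points $y_n$ such that $\tilde v_n=v_n(\cdot+y_n)$ is bounded in $X$. Integrating $w(y_n)\le w(x)+w(x-y_n)$ against $v_n^2(x)$ gives

$$w(y_n)M(v_n)\le\|v_n\|^2+C.$$

Since $\|v_n\|^2\ge M(v_n)\to c$, it follows that $1+w(y_n)\le C\|v_n\|^2$. By (1) and (9),

$$|J'(\tilde v_n)\varphi|=\big|J'(v_n)[\varphi(\cdot-y_n)]\big|\le C\varepsilon_n\|\varphi\|.$$

Thus $J'(\tilde v_n)\to0$ in $X'$.

*Step 3: convergence.* Along a subsequence, $\tilde v_n\to v$ weakly in $X$ and strongly in $L^2$. In particular $v\in S$. Put $z_n=\tilde v_n-v$.

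By (2) and (5), the quantities $\lambda(\tilde v_n)$, $\|f(\tilde v_n)\|_2$ and $\big\|\ln|\cdot|*\tilde v_n^2-M(\tilde v_n)w\big\|_\infty$ are bounded. So at $u=\tilde v_n$, the bracket in (7) equals $\mu c\,\sigma_nw\tilde v_n$ plus a term bounded in $L^2$. Testing with $z_n$ gives

$$
\begin{aligned}
o(1)=J'(\tilde v_n)z_n&=\int\nabla\tilde v_n\cdot\nabla z_n+\mu c\,\sigma_n\int w\tilde v_nz_n+o(1)\\
&=A(z_n)+\mu c\,\sigma_n\int wz_n^2+o(1).
\end{aligned}
$$

The last equality holds because $z_n\rightharpoonup0$ in $X$. Hence $z_n\to0$ in $X$. By continuity, $J'(v)=0$ and $I(v)=J(v)=m$. ∎

Lemmas 3 and 4, together with (7), prove Theorem 2.

## 5. The endpoints and the proof of Theorem 1

By (H2), $F(st)\le s^\theta F(t)$ for $0<s\le1$. Let $u\in S$ with $A(u)\le\frac13$, and take $s^2=3A(u)$. Then (5) gives

$$G(u)\le s^\theta G(u/s)\le K\bar c\,(3A(u))^{(\theta-2)/2}.$$

Since $\theta>4$, we can fix $\rho=\rho(C_f,\theta,\bar c)\in(0,a)$ such that $G\le A/8$ on

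$$D=\{u\in S:A(u)\le\rho\}.$$

Fix $g\in C_c^\infty$ with $A(g)=a$ and $M(g)=1$. To get one, multiply any nonzero test function by a constant and then dilate it. Put $N=a/\|g\|_q^q$ and

$$g_s(x)=P(sg)(x)=s\,g(sx/\sqrt c).$$

Then $g_s\in S$, and

$$A(g_s)=as^2,\qquad V(g_s)=c^2\big(V(g)+\ln(\sqrt c/s)\big),\qquad G(g_1)=c\,G(g)\ge c\nu\|g\|_q^q\ge a.$$

Define $s_1\in(0,1)$ by $as_1^2=\rho/5$. Choose $\delta>0$ so that

$$\delta\,C_0(1+\bar c)\le\frac\rho{20},\qquad\delta\,\bar c\,\Big(|V(g)|+\ln\big(1+\sqrt{\bar c}/s_1\big)\Big)\le\frac\rho{20}.$$

For $\mu c\le\delta$ we then have $C_0\,\mu c(1+c)\le a$. Moreover, by (3) and the formula for $V(g_s)$,

$$I(u)\ge\frac38A(u)-\frac\rho{20}\ \ \text{ on }D,\qquad I(g_s)\le\frac{as^2}2+\frac\rho{20}-G(g_s)\ \ \text{ for }s_1\le s\le1. \tag{11}$$

Take $u_1=g_{s_1}$ and $u_2=g_1$. Since $A(u_1)<\rho<A(u_2)$, every path in $\Gamma$ meets $\{A=\rho\}$. One path joining them is $s\mapsto g_s$. So (11) yields

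$$I(u_2)\le\frac\rho{20}-\frac a2<0<\frac\rho{40}\le I(u_1)\le\frac{6\rho}{40}<\frac{13\rho}{40}\le m\le\frac a2+\frac\rho{20}<a.$$

Theorem 2 applies, and Theorem 1 is proved. ∎

## 6. Two remarks

Neither remark is needed for Theorems 1 and 2.

**Least energy.** Corollary 1.1 of [ABM] also follows. On $S$, the right side of (8) is the functional $Q$ of [ABM]. By (7), the solutions of (P) with $Q=0$ are exactly the critical points of $J$ in $S$. Under the hypotheses of Theorem 1, the infimum of $I$ over them lies in $[-a/4,a]$, by (10) and the proof above. Lemma 4, applied to a minimizing sequence, shows that it is attained.

**Dependence on $c$.** In Theorem 1, as in the proof in [ABM], the threshold for $\nu$ depends on $c$. The printed statement of [ABM, Theorem 1.1] neither displays this dependence nor specifies the endpoints. If it is read with free endpoints and with constants uniform in $c\in(0,1)$, it also holds, for a degenerate reason. One can take $u_1=u_2=v$, where $v$ is a local minimizer of positive energy (compare [CJ, SYZ]). Such a $v$ exists with no condition on $\nu$, as we now check.

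On $D$ we have $I\ge\frac38A+\frac\mu4V$. By (3) and (4), a minimizing sequence for $I$ on $D$ is bounded in $X$ after translations. A subsequence converges to some $v\in D$ weakly in $X$, strongly in $L^2\cap L^3$, and almost everywhere. The terms $G$ and $V_1-V$ converge, while $A$ and $V_1$ are lower semicontinuous. So $v$ is a minimizer. By (11), $A(v)<\rho$, and hence $v$ solves (P).

Applying (3) to $tv(t\,\cdot)$ with $t^2=c/A(v)$ gives $V(v)\ge c^2(\ln t-2C_0)$. So either $V(v)\ge0$ or $c<e^{4C_0}A(v)$. In the second case, (3) gives $V(v)\ge-C_0c(1+e^{4C_0})A(v)$. In both cases $I(v)>0$, once $\delta$ is decreased so that $\delta C_0(1+e^{4C_0})\le1$.
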